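# Stability of discretely self-similar blowup for a wave maps type equation, by Taylor's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glogić, Hilditch and Wallauch proved the finite-codimensional stability of a family of discretely self-similar blowup solutions of a wave equation for maps into the circle. Their proof rests on a long resolvent construction. We give a short proof that uses only the linear energy estimate, Sobolev's inequalities, the implicit function theorem and Taylor's theorem. It treats all dimensions at once, needs no radial symmetry, and gives the optimal rate of convergence.

## 1. Introduction

### The equation and its explicit solutions

Write $\Box=-\partial_t^2+\Delta$ and $\partial=(\partial_t,\nabla)$ on $\mathbb R^{1+d}$, and put $Q(u)=|\nabla u|^2-|\partial_tu|^2$. The system studied in [GHW] is
$$\Box U_1+(U_1+U_2)Q(U)=0,\qquad \Box U_2+(U_2-U_1)Q(U)=0,$$
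for maps $U=(U_1,U_2)$ into $\mathbb S^1$. We identify $U$ with $U_2+iU_1$, so that $(\sin\theta,\cos\theta)$ becomes $e^{i\theta}$. The system then reads
$$\Box U+(1+i)\,Q(U)\,U=0. \tag{1}$$
For $U=e^{i\theta}$ with $\theta$ real, the left side equals $iU(\Box\theta+Q(\theta))=iUe^{-\theta}\Box e^\theta$. Thus, for a positive function $v$,
$$U=v^i:=e^{i\ln v}\ \text{ solves (1)}\quad\Longleftrightarrow\quad \Box v=0. \tag{2}$$

For $n\ge0$, with $(\cdot)_j$ the rising factorial, define $p_n$ and $\phi_n$ by
$$p_n(t,x)=\sum_{0\le 2j\le n}\frac{n!\,(-t)^{n-2j}|x|^{2j}}{(n-2j)!\,4^j\,j!\,(d/2)_j},\qquad \phi_n(x)=p_n(-1,x)={}_2F_1\big(\tfrac{1-n}2,-\tfrac n2;\tfrac d2;|x|^2\big).$$
Then $\phi_n\ge1$. The identity $\Delta|x|^{2j}=4j(j-1+\frac d2)|x|^{2j-2}$ shows that $\Box p_n=0$. It also shows that, up to a constant factor, $p_n$ is the only radial homogeneous polynomial solution of degree $n$, since each coefficient determines the next.

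For $n\ge1$, the map $p_n^i$ therefore solves (1) for $t<0$. It is invariant under dilation by $e^{2\pi/n}$ and is singular at the origin. These are the discretely self-similar solutions of [GHW].

### The stability theorem

Write $u[t]=(u(t,\cdot),\partial_tu(t,\cdot))$. Let $B_\rho(x_0)$ be the ball of radius $\rho$ about $x_0$, and $B_\rho=B_\rho(0)$. For $z=(T,x_0)$ put
$$u_z=u(\cdot-z),\qquad \Gamma(z)=\{(t,x):0\le t<T,\ |x-x_0|\le T-t\}.$$
Let $z_*=(1,0)$, and abbreviate $u_{z_*}$ to $u_*$.

Fix $n\geq1$. In [GHW] there are two settings. Each has a family of profiles $q$ and a list of correction directions of the form $(\chi,(j+x\cdot\nabla)\chi)$.

* **(R)** Here $d\ge2$, $k=2n+\lceil d/2\rceil+1$, the data are radial, and $x_0=0$. The profiles are $q=e^cp_n$. The directions are given by $\chi=\phi_{n-j}/\phi_n$ for $2\le j\le n$.
* **(L)** Here $d=1$, $k=n+2$, and the data are arbitrary. The profiles are $q=\frac12[\gamma_1(-t+x)^n+\gamma_2(-t-x)^n]$. The directions are given by $\chi=(1\pm x)^{n-j}/(2\phi_n)$ for $2\le j<n$, and by $\chi=1/\phi_n$ for $j=n\geq2$.

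List the directions as $h_1,\dots,h_N$. For $n=1$ there are none. For $n\ge2$ we have $N=n-1$ in (R) and $N=2n-3$ in (L).

**Theorem A** ([GHW, Theorems 1.3 and 1.4], with the explicit directions of Remark 1.7 there). *In either setting there are $\delta_0>0$ and $M>1$ with the following property. Let $0<\delta\le\delta_0$, and let $(F,G):\overline{B_{1+\delta_0}}\to T\mathbb S^1$ be smooth with*
$$\|(F,G)-(p_n^i)_*[0]\|_{H^k\times H^{k-1}(B_{1+\delta_0})}\le\delta/M .$$
*Then $(F,G)=(e^{if},ige^{if})$ with $f,g$ smooth and real. Moreover, there are $z=(T,x_0)$, a profile $q$ and numbers $\eta_l$ such that the following hold.*

* *The numbers $T-1$, $x_0$, $\eta_l$, and $c$ or $\gamma_1-1,\gamma_2-1$ have modulus at most $\delta$.*
* *With $(\tilde f,\tilde g)=(f,g)-\sum_l\eta_lh_l$, equation (1) has a unique classical solution on $\Gamma(z)$ with $U[0]=(e^{i\tilde f},i\tilde ge^{i\tilde f})$. It is smooth and blows up at $z$.*
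* *For integers $1\le s\le k$ and $0\le t<T$,*
$$\|U[t]-q_z^i[t]\|_{H^s\times H^{s-1}(B_{T-t}(x_0))}\lesssim (T-t)^{\frac d2-s+\frac12}.$$

In [GHW] the one-dimensional profile is printed with $x+x_0$, although the cone is centred at $x_0$. We have corrected this sign, in agreement with the similarity variables in Section 5 of that paper.

### Previous work

The only proof of Theorem A that I know is the one in [GHW]. It linearizes in similarity variables. For $d\geq2$ it constructs the resolvents of the resulting non-self-adjoint operators by Liouville–Green transformations and Volterra iteration. It then uses hypergeometric connection formulas, the Gearhart–Prüss–Greiner theorem and a Lyapunov–Perron argument. The case $d=1$ is treated separately. The authors remark that their method can improve the gain $\frac12$ in the exponent to any $\nu<1$.

Liu and Raees [LR] proved stability for $d=n=1$ at the level of the equation for $\theta$, with any gain $\nu<1$. Their proof is also spectral.

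The substitution $v=e^\theta$ is Nirenberg's; see [K]. Suárez Fernández, Vicente and Hilditch [SVH] constructed the model (1) from (2). They also Taylor expanded the free wave at the blowup point to find the leading behaviour of threshold solutions for $d=3$, obtaining the profile $p_2$ in spherical symmetry. Remark 1.8 of [GHW] notes that polynomial waves of lower degree account for the unstable eigenvalues. These observations are our starting point.

### What is new

We turn these observations into a complete proof of nonlinear stability, with no spectral theory or semigroups. By (2), blowup is the vanishing of a free wave $v$, and $v$ stays regular at the blowup point. Convergence to the $n$-th profile means that $v$ vanishes there to order $n$. This is a finite set of equations, which the implicit function theorem solves. Taylor's theorem then gives the rate.

The argument proves Theorem B below. It contains Theorem A and improves it in three ways:

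1. Radial symmetry is not needed in any dimension.
2. The gain in the exponent is $1$, which is optimal.
3. Any integer $k>n+1+d/2$ is allowed.

No result of [GHW] is used.

## 2. The general statement

Fix $d,n\ge1$, a radius $R>1$ and an integer $k>n+1+d/2$. For a ball $B$, let $X(B)=H^k(B)\times H^{k-1}(B)$, with complex values. Let $Y$ be the space of real elements of $X(B_R)$. Let $\mathcal P_m$ be the space of real homogeneous polynomials of degree $m$ in $(t,x)$ annihilated by $\Box$, and let $\mathcal P_{<n}=\bigoplus_{0\le m<n}\mathcal P_m$. We write $|\cdot|$ for any norm on a finite-dimensional space.

Fix $p\in\mathcal P_n$ with $p(-1,\cdot)>0$ on $\overline{B_R}$. Fix subspaces $A\subset\mathbb R^{1+d}$ and $E\subset\mathcal P_{<n}$ such that
$$A\times E\to\mathcal P_{<n},\qquad (a,b)\mapsto a\cdot\partial p-b\qquad\text{is bijective.} \tag{H}$$
Here $a\cdot\partial$ is the derivative in the direction $a$. The vector $a$ will move the blowup point, and the polynomial $b$ will correct the data. Put
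$$y_*=(\ln p_*)[0]\in Y,\qquad h(b)=(b_*/p_*)[0]\in Y .$$

There is also a *radial version* of this setup. In it, $Y$ and $\mathcal P_m$ consist only of functions radial in $x$, and $A$ lies in the time axis. The theorem and its proof apply to both versions.

**Theorem B.** *There are $\varepsilon_0,C>0$ with the following property. Let $y\in Y$ satisfy $\varepsilon:=\|y-y_*\|_Y<\varepsilon_0$. Then there are $(a,b)\in A\times E$, depending in a $C^1$ way on $y$, and $q\in\mathcal P_n$, such that*
$$|a|+|b|+|q-p|\le C\varepsilon$$
*and the following hold with $z=(T,x_0)=z_*+a$ and $(\tilde f,\tilde g)=y-h(b)$.*

1. *Equation (1) has a unique classical solution on $\Gamma(z)$ with $U[0]=(e^{i\tilde f},i\tilde ge^{i\tilde f})$. It has the form $U=e^{i\theta}$ with $\theta$ real and $\theta[0]=(\tilde f,\tilde g)$. It is smooth if $y$ is smooth.*
2. *The function $q_z$ is positive on $\Gamma(z)$. For integers $1\le s\le k$ and $0\le t<T$, both $D=\theta-\ln q_z$ and $D=U-q_z^i$ satisfy*
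$$\|D[t]\|_{H^s\times H^{s-1}(B_{T-t}(x_0))}\le C\varepsilon\,(T-t)^{\frac d2-s+1}.$$
3. *The solution blows up at $z$: we have $(T-t)|\partial_tU(t,x_0)|\to n$ as $t\to T$.*

Constants, including those implicit in $\lesssim$, depend only on $d,n,k,R,p,A,E$.

## 3. Standard tools

**Sobolev spaces** (see [AF, Chapters 4 and 5]). Let $B$ be a fixed ball and $s\geq 1$ an integer. There is a bounded extension operator $H^s(B)\to H^s(\mathbb R^d)$. The space $H^s$ embeds in $C^m$ if $s>m+d/2$, and multiplication is bounded on $H^s$ if $s>d/2$. Finally,
$$\|u\|_{H^s(B)}\lesssim\|u\|_{L^\infty(B)}+\|\nabla^su\|_{L^2(B)}. \tag{3}$$

**Cauchy data form an algebra.** Since $k-1>d/2$, the Leibniz product
$$(f,g)(f',g')=(ff',\,fg'+gf')$$
makes $X(B)$, with an equivalent norm, a commutative Banach algebra with unit $\mathbf 1=(1,0)$. We have $(uu')[t]=u[t]\,u'[t]$. A power series $\Psi$ acts by $\Psi(f,g)=(\Psi(f),\Psi'(f)g)$, so $\Psi(u[t])=\Psi(u)[t]$. As in any commutative Banach algebra, the following hold.

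* The map $\exp(f,g)=(e^f,ge^f)$ is smooth, and its derivative at $y$ is multiplication by $\exp y$.
* If $\Psi$ is analytic near $0$ and $\Psi(0)=0$, then
$$\|\Psi(y)\|\lesssim_\Psi\|y\|\quad\text{for small }\|y\|. \tag{4}$$

**Uniqueness in cones.** Suppose that $u$ is $C^2$ on a compact truncated backward light cone, has zero data on the base, and satisfies $|\Box u|\le L(|u|+|\partial u|)$ for some constant $L$. Then $u=0$. Indeed, let $I(t)$ be the integral of $|u|^2+|\partial u|^2$ over the time slice. The flux through the side of the cone has a favourable sign, so $I'\lesssim_L I$, and Gronwall's inequality applies.

Applied to the difference of two solutions, this gives uniqueness of classical solutions in cones, both for (1) and for $\Box v=0$.

**Free waves.** Let $K=\{(t,x):0\le t\le R-|x|\}$. This set is compact and convex, and $z_*$ is an interior point. For $y\in Y$ there is a unique solution $v=Wy$ of $\Box v=0$ on $K$ with $v[0]=y$. The map $W$ is linear, and
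$$\|Wy\|_{C^{n+1}(K)}+\sup_{0\le t<R}\|(Wy)[t]\|_{X(B_{R-t})}\lesssim\|y\|_Y. \tag{5}$$
To see this, extend $y$ to a pair $(f,g)$ on $\mathbb R^d$ and put $v=\cos(t|\nabla|)f+|\nabla|^{-1}\sin(t|\nabla|)g$. By Plancherel's theorem, $\partial_t^jv\in C([0,R];H^{k-j})$ for $0\le j\le k$, with norm $\lesssim\|y\|_Y$. Since $k>n+1+d/2$, Sobolev embedding gives (5).

By uniqueness, $Wy$ does not depend on the extension. In particular it is smooth if $y$ is smooth, and radial if $y$ is radial.

## 4. Proof of Theorem B

We decrease $\varepsilon_0$ finitely many times during the proof.

### Step 1. Make the free wave vanish to order $n$

For $y\in Y$ and $b\in E$, define
$$v^{y,b}=W\exp\big(y-h(b)\big).$$
This is a smooth map from $Y\times E$ to $C^{n+1}(K)$. Since $\exp y_*=p_*[0]$, we have $v^{y_*,0}=p_*$. The derivative with respect to $b$ at $(y_*,0)$ is
$$b\mapsto -W\big(p_*[0]\,h(b)\big)=-W\big(b_*[0]\big)=-b_*. \tag{6}$$

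For small $a\in A$, let $\Phi(y,a,b)$ be the Taylor polynomial of degree $n-1$ of $v^{y,b}(z_*+a+\cdot)$ at the origin. The operator $\Box$ is homogeneous with constant coefficients, so it annihilates each homogeneous Taylor term of a free wave. In the radial version these terms are also radial. Hence $\Phi$ takes values in $\mathcal P_{<n}$.

For $|\alpha|<n$, the evaluation map $(v,z)\mapsto\partial^\alpha v(z)$ is $C^1$ on $C^{n+1}(K)\times\operatorname{int}K$. Indeed, its derivative is
$$(\dot v,\dot z)\mapsto\partial^\alpha\dot v(z)+\dot z\cdot\partial\,\partial^\alpha v(z),$$
which is continuous in operator norm by the mean value theorem. So $\Phi$ is $C^1$.

Since $p$ is homogeneous of degree $n$, we have $\Phi(y_*,a,0)=p(a+\cdot)-p$. Together with (6), this shows that $\Phi(y_*,0,0)=0$, and that the derivative of $\Phi$ in $(a,b)$ at this point is
$$(a,b)\mapsto a\cdot\partial p-b .$$
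This map is invertible by (H). The implicit function theorem gives locally unique $C^1$ functions $a(y)$, $b(y)$ with
$$\Phi(y,a(y),b(y))=0,\qquad |a(y)|+|b(y)|\lesssim\varepsilon .$$

Fix these values, and put $v=v^{y,b}$ and $z=(T,x_0)=z_*+a$. Then $z\in\operatorname{int}K$ and $\Gamma(z)\subset K$. All derivatives of $v$ of order less than $n$ vanish at $z$.

### Step 2. Estimate the Taylor remainder

The free wave $u=v-p_*$ has data $\exp(y-h(b))-\exp y_*$, of norm $\lesssim\varepsilon$. By (5),
$$\|u\|_{C^{n+1}(K)}+\sup_{0\le t<R}\|u[t]\|_{X(B_{R-t})}\lesssim\varepsilon. \tag{7}$$

Let $q$ be the Taylor polynomial of degree $n$ of $v(z+\cdot)$ at the origin. By Step 1, $q\in\mathcal P_n$. For $|\alpha|=n$, the constant $\partial^\alpha(q-p)$ equals $\partial^\alpha u(z)$, so $|q-p|\lesssim\varepsilon$. In particular $q(-1,\cdot)$ has a uniform positive lower bound on $\overline{B_1}$, and $q_z>0$ on $\Gamma(z)$.

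Consider the remainder $w=v-q_z$. Its derivatives of order at most $n$ vanish at $z$. Its derivatives of order greater than $n$ equal those of $u$, because $w-u$ is a polynomial of degree at most $n$. Write $\lambda=T-t\in(0,T]$. On $\Gamma(z)$ we have $|(t,x)-z|\le\sqrt2\,\lambda$, so Taylor's theorem and (7) give
$$|w|+\lambda|\partial_tw|\lesssim\varepsilon\lambda^{n+1}\quad\text{on }\Gamma(z). \tag{8}$$
Since $k>n$, (7) also gives
$$\|\nabla^kw(t)\|_{L^2(B_\lambda(x_0))}+\|\nabla^{k-1}\partial_tw(t)\|_{L^2(B_\lambda(x_0))}\lesssim\varepsilon. \tag{9}$$

For a function $\psi$ on $\Gamma(z)$, define its rescaled Cauchy data by
$$S_\lambda\psi(\xi)=\big(\psi,\ \lambda\,\partial_t\psi\big)(T-\lambda,\,x_0+\lambda\xi),\qquad \xi\in B_1 .$$
By (8), both components of $S_\lambda w$ are $O(\varepsilon\lambda^{n+1})$ in $L^\infty(B_1)$. By (9), their derivatives of order $k$ and $k-1$, respectively, are $O(\varepsilon\lambda^{k-d/2})$ in $L^2(B_1)$. Since $k-d/2>n+1$ and $\lambda<R$, inequality (3) yields
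$$\|S_\lambda w\|_{X(B_1)}\lesssim\varepsilon\lambda^{n+1}. \tag{10}$$

### Step 3. Return to $U$

The map $S_\lambda$ respects products and power series. By homogeneity,
$$S_\lambda(1/q_z)=\lambda^{-n}\,(1/q)[-1],\qquad S_\lambda(q_z^i)=\lambda^{in}\,q^i[-1].$$
The elements $(1/q)[-1]$ and $q^i[-1]$ are uniformly bounded in $X(B_1)$, because $q$ is close to $p$. So (10) shows that $r=w/q_z$ satisfies
$$\|S_\lambda r\|_{X(B_1)}\lesssim\varepsilon\lambda .$$
In particular $|r|\le\frac12$, and hence $v=q_z(1+r)>0$ on all of $\Gamma(z)$.

Put $\theta=\ln v$ and $U=e^{i\theta}$. Then $\theta[0]=y-h(b)$, and $U$ solves (1) by (2). Uniqueness and smoothness follow from Section 3. This proves part 1.

Next,
$$\theta-\ln q_z=\ln(1+r),\qquad U-q_z^i=q_z^i\,\big((1+r)^i-1\big).$$
By (4), and since $|\lambda^{in}|=1$, each of these two differences $D$ satisfies
$$\|S_\lambda D\|_{X(B_1)}\lesssim\varepsilon\lambda. \tag{11}$$
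For $1\le s\le k$, a change of variables and the bound $\lambda<R$ give
$$\|D[t]\|_{H^s\times H^{s-1}(B_\lambda(x_0))}\lesssim\lambda^{\frac d2-s}\|S_\lambda D\|_{X(B_1)}.$$
This proves part 2.

Finally, take $D=\theta-\ln q_z$ in (11) and evaluate the second component at $\xi=0$, using $H^{k-1}\subset C^0$. Since $q_z(t,x_0)=\lambda^nq(-1,0)$, we obtain
$$\lambda\,\partial_t\theta(t,x_0)=-n+O(\varepsilon\lambda).$$
As $|\partial_tU|=|\partial_t\theta|$, this proves part 3. ∎

## 5. Proof of Theorem A

Take $\delta_0=\frac12$, $R=1+\delta_0$, $p=p_n$ and $E=\mathcal P_{<n-1}$, which is $\{0\}$ when $n=1$. In both settings $k>n+1+d/2$.

**Condition (H).** We must choose $A$ so that $a\mapsto a\cdot\partial p_n$ is a bijection from $A$ to $\mathcal P_{n-1}$.

In setting (R) we use the radial version. There $\mathcal P_m=\mathbb Rp_m$ and $\partial_tp_n=-np_{n-1}$. So we take $A$ to be the time axis.

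In setting (L), put $\ell_\pm=-t\pm x$. By d'Alembert's formula, $\ell_+^m$ and $\ell_-^m$ form a basis of $\mathcal P_m$ for $m\ge1$, and $p_n=\frac12(\ell_+^n+\ell_-^n)$. For $n=1$ we take $A$ to be the time axis, since $\partial_tp_1=-1$. For $n\ge2$ we take $A=\mathbb R^2$, since
$$a\cdot\partial p_n=\tfrac n2\big(\ell_+(a)\,\ell_+^{n-1}+\ell_-(a)\,\ell_-^{n-1}\big).$$

**Profiles and directions.** By these descriptions of $\mathcal P_n$, every $q\in\mathcal P_n$ near $p_n$ is one of the profiles in Theorem A. The parameters satisfy $|c|\lesssim|q-p_n|$ in (R), and $|\gamma_1-1|+|\gamma_2-1|\lesssim|q-p_n|$ in (L).

For $b\in\mathcal P_{n-j}$, homogeneity gives $b_*/p_*=(1-t)^{-j}\chi(x/(1-t))$ with $\chi=b(-1,\cdot)/\phi_n$. Hence
$$h(b)=\big(\chi,\,(j+x\cdot\nabla)\chi\big).$$
For $n\geq 2$, a basis of $E$ in (R) consists of the $p_{n-j}$ with $2\le j\le n$. A basis in (L) consists of $1$ and the $\frac12\ell_\pm^{n-j}$ with $2\le j<n$. The map $h$ sends these bases exactly to $h_1,\dots,h_N$. Thus $h(b)=\sum_l\eta_lh_l$ with $|\eta_l|\lesssim|b|$ for all $b\in E$.

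**Lifting the data.** A pair $(F,G)$ takes values in $T\mathbb S^1$ exactly when $|F|=1$ and $G/F$ is purely imaginary. These conditions are preserved by the Leibniz product, so they hold for
$$(F',G')=(F,G)\exp(-iy_*).$$
Since $\exp(iy_*)=(p_n^i)_*[0]$, the hypothesis gives $\|(F',G')-\mathbf 1\|_{X(B_R)}\lesssim\delta/M$. For large $M$ we may therefore use the logarithmic series to define
$$y=(f,g):=y_*-i\log(F',G')=y_*-i\big(\log F',\,G'/F'\big).$$
This pair is real and smooth, and it is radial if $(F,G)$ is. It satisfies $(e^{if},ige^{if})=\exp(iy)=(F,G)$. By (4), $\|y-y_*\|_Y\lesssim\delta/M$.

**Conclusion.** For $M$ large, Theorem B applies to $y$, and all the parameters deviate by at most $\delta$. Since $T-t\le\frac32$, the estimate in Theorem B implies the one in Theorem A. ∎

## 6. Complements

The proof of Theorem A is complete. We record four further consequences of the method.

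### 6.1 Stability without symmetry

Take $p=p_n$ in the non-radial version, in any dimension. For $n=1$, condition (H) holds with $A$ the time axis and $E=\{0\}$. So the ground state is stable under all small perturbations, with no correction. The limiting profile $q$ is linear, and hence is a positive multiple of a Lorentz boost of $p_1=-t$.

For $n\ge2$ and $a=(a_0,a')$, we have
$$(a\cdot\partial p_n)(-1,x)=-na_0+\tfrac{n(n-1)}d\,a'\cdot x+O(|x|^2).$$
So $a\mapsto a\cdot\partial p_n$ is injective. Condition (H) then holds with $A=\mathbb R^{1+d}$ and $E$ any complement of the image. Elements of $\mathcal P_{<n}$ correspond bijectively to polynomial Cauchy data of degrees at most $n-1$ and $n-2$. Therefore
$$\dim E=\binom{n+d-1}{d}+\binom{n+d-2}{d}-d-1 .$$
This equals $2n-3$ for $d=1$, and it equals $1$ for $n=2$ in every dimension.

### 6.2 The codimension is exact

Local uniqueness in Step 1 gives $b(y+h(b'))=b(y)+b'$ for small $b'\in E$. So $y\mapsto b(y)$ is a submersion, and $\mathcal M=\{y:b(y)=0\}$ is a $C^1$ submanifold of codimension $\dim E$ near $y_*$. Data in $\mathcal M$ need no correction.

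Conversely, let $y$ be near $y_*$. Suppose that the solution $e^{i\theta}$ with $\theta[0]=y$ exists on $\Gamma(z_*+a)$ for some small $a\in A$, and that $\theta\le n\ln(T-t)+O(1)$ there. Then $v^{y,0}=e^\theta=O((T-t)^n)$ in this cone. The cone has nonempty interior, so all Taylor terms of $v^{y,0}$ of degree less than $n$ vanish at the vertex. Thus $\Phi(y,a,0)=0$, and local uniqueness gives $y\in\mathcal M$.

### 6.3 The rate is optimal

Take $p=p_n$ and $v=(p_n+\sigma p_{n+1})_*$ with small $\sigma\ne0$. Then $a=0$, $b=0$, $q=p_n$ and $r=\sigma(p_{n+1}/p_n)_*$. On the cone,
$$|\partial_t(U-q_*^i)|=\big|\partial_tr+ir\,\partial_t\ln q_*\big|+O(\lambda).$$
The first term on the right is homogeneous of degree $0$ about $z_*$, and it equals $|\sigma|\sqrt{1+n^2}$ on the axis. Its norm in $L^2(B_\lambda)$ is therefore a positive multiple of $\lambda^{d/2}$. This matches the bound of Theorem B for $s=1$, so the gain $1$ cannot be increased.

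### 6.4 All self-similar solutions

The following proposition extends [GHW, Theorem 1.1], which excludes continuously self-similar blowup for $d=1$ and for radial maps.

**Proposition.** *Let $U$ be a smooth $\mathbb S^1$-valued solution of (1) on $\Gamma^-=\{t<0,\ |x|\le-t\}$. Suppose that $U(\mu\,\cdot)=U$ for some $\mu\in(0,1)$. Then $U=p^i$ for some $m\ge0$ and some $p\in\mathcal P_m$ that is positive on $\Gamma^-$. If $U$ is invariant under all dilations, then it is constant.*

*Proof.* Since $\Gamma^-$ is convex, $U=e^{i\theta}$ with $\theta$ smooth and real. The function $\theta(\mu\,\cdot)-\theta$ is continuous with values in $2\pi\mathbb Z$, so it is constant. Hence the free wave $v=e^\theta$ satisfies $v(\mu\,\cdot)=\kappa v$ for some $\kappa>0$.

The energies $I_\alpha(t)=\int_{|x|\le-t}|\partial\,\partial^\alpha v|^2\,dx$ are nonincreasing in $t$, and $\mu t>t$. By scaling,
$$\kappa^2\mu^{d-2|\alpha|-2}I_\alpha(t)=I_\alpha(\mu t)\le I_\alpha(t).$$
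For large $|\alpha|$ the factor on the left exceeds $1$, so $I_\alpha=0$. Thus $v$ is a polynomial. The relation $v(\mu\,\cdot)=\kappa v$ forces it to be homogeneous, of some degree $m$.

Finally, $U(\rho\,\cdot)=\rho^{im}U$ for all $\rho>0$. Invariance under all dilations therefore forces $m=0$. ∎

## References

[AF] R. A. Adams and J. J. F. Fournier, *Sobolev Spaces*, 2nd ed., Academic Press, 2003.

[GHW] I. Glogić, D. Hilditch and D. Wallauch, *Existence and stability of discretely self-similar blowup for a wave maps type equation*, arXiv:2512.16623 (2025).

[K] S. Klainerman, *Global existence for nonlinear wave equations*, Comm. Pure Appl. Math. 33 (1980), 43–101.

[LR] J. Liu and F. Raees, *Stable self-similar blow-up in nonlinear wave equations with quadratic time-derivative nonlinearities*, arXiv:2511.13504 (2025).

[SVH] I. Suárez Fernández, R. Vicente and D. Hilditch, *A semi-linear wave model for critical collapse*, arXiv:2007.13764 (2020).
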